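# Gaussian comparison on convex sets and small ball probabilities for stochastic integrals with adapted integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a random field obtained by integrating deterministic kernels against $\sigma\,dW$, where $\sigma$ is only assumed to be predictable, with ellipticity constants $\lambda\le\Lambda$. Let $G$ be the Gaussian field corresponding to $\sigma=1$, and put $\kappa=\Lambda^2/\lambda^2$. We prove that
$$\mathbb P(\Lambda G\in K)^{\kappa}\le \mathbb P(X\in K)\le \mathbb P(\lambda G\in K)^{1/\kappa}$$
for every closed convex set $K$ of paths, and that both exponents are optimal. This reduces the order of small ball probabilities of such fields, in any norm, to the Gaussian case. We obtain matching bounds for multiparameter martingales, and for the stochastic heat equation with a merely measurable diffusion coefficient in the uniform and Hölder norms.

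## 1. Introduction

Let $W$ be a space–time white noise and let $\sigma$ be a predictable field with $0<\lambda\le|\sigma|\le\Lambda$. We study random fields of the form
$$X(z)=\int\!\!\int \varphi_z(s,y)\,\sigma(s,y)\,W(ds,dy), \tag{1}$$
with deterministic kernels $\varphi_z$. Indicators of rectangles give the multiparameter martingales of Cairoli and Walsh [6]. The heat kernel gives the stochastic term in the mild form of
$$\partial_tu=\tfrac12\partial_x^2u+g(t,x,u)+\sigma(t,x,u)\dot W,\qquad u(0,\cdot)=0. \tag{2}$$

The small ball problem asks for the order of $-\log\mathbb P(\|X\|\le\varepsilon)$ as $\varepsilon\to0$. For deterministic $\sigma$ the field is Gaussian and an extensive theory is available; see [15]. Much less is known for random $\sigma$.

Athreya, Joseph and Mueller [3] considered (2) on a circle, with $\sigma$ uniformly elliptic and Lipschitz in $u$. In the uniform norm they found the order $\varepsilon^{-6}$ when the Lipschitz constant is small. For a general Lipschitz constant, their lower bound on the probability has the exponent $6+\delta$ in place of $6$. Foondun, Joseph and Kim [10] treated Hölder seminorms. Their bounds match when $\sigma$ does not depend on $u$; in general one bound loses a small power of $\varepsilon$ and the other a power of $\log(1/\varepsilon)$. Han [13] obtained estimates and a support theorem for Hölder continuous $\sigma$.

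These works freeze $\sigma$ on small boxes, which requires a modulus of continuity. They leave open whether the Gaussian rates hold in general and, to our knowledge, no such result was known for discontinuous $\sigma$.

Two classical comparison principles come close to this question. Anderson's inequality says that enlarging a Gaussian covariance decreases the probability of a symmetric convex set. It fails for adapted integrands, because a controller can keep a martingale near the origin with anomalously large probability [2, 11]. Hajek's comparison of expectations of convex functions [12] does hold for adapted integrands, but it does not by itself bound small probabilities.

We prove that the comparison of probabilities is restored, for all convex sets, once the Gaussian probability is raised to the power $\kappa^{\pm1}$. No regularity of $\sigma$ is needed, and the result does not depend on the dimension, the kernels or the norm. In particular, it closes the gaps in [3] and [10].

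The proof uses the value function of the problem of steering a Gaussian process into $K$ at least entropy cost, in the spirit of Föllmer [9] and Borell [5]. By Prékopa's theorem [18] this function is convex. Convexity controls the error due to the wrong volatility, as in [8, 12], and the exponent $\kappa^{\pm1}$ pays for the change in the cost of the drift. The closest precedent we know is the use of powers of the Gaussian kernel as barriers for Pucci's operators, which covers Euclidean balls at a fixed time; see [1].

We state the theorems in Section 2 and give further applications in Section 3. Section 4 contains a deterministic differential inequality, from which the theorems are deduced in Section 5. Optimality is discussed in Section 6. The Appendix supplies the Gaussian estimates needed for the heat equation.

## 2. Main results

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\mathbb P)$ satisfy the usual conditions. Let $W$ be a cylindrical $(\mathcal F_t)$-Wiener process on a separable Hilbert space $U$, and put $\mathcal H=L^2(0,T;U)$. The filtration may be larger than that of $W$. We consider random bounded operators $\sigma_t$ on $U$ such that:

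**(H1)** for every $h\in U$ the process $\sigma_t^*h$ is predictable, and
$$\lambda|h|\le|\sigma_t^*h|\le\Lambda|h|,$$
where $0<\lambda\le\Lambda$ are constants.

Throughout, $\kappa=\Lambda^2/\lambda^2$. For $\varphi\in\mathcal H$ we write
$$M(\varphi)=\int_0^T\langle\sigma_t^*\varphi(t),dW_t\rangle,\qquad W(\varphi)=\int_0^T\langle\varphi(t),dW_t\rangle .$$
Both maps are linear and continuous from $\mathcal H$ to $L^2(\Omega)$. The fields to be compared are given by the next assumption.

**(H2)** $D$ is a compact metric space, $z\mapsto\varphi_z$ is continuous from $D$ to $\mathcal H$, and the fields $X(z)=M(\varphi_z)$ and $G(z)=W(\varphi_z)$ have continuous versions.

**Theorem 1.** *Under (H1) and (H2), every closed convex set $K\subset C(D)$ satisfies*
$$\mathbb P(\Lambda G\in K)^{\kappa}\le \mathbb P(X\in K)\le \mathbb P(\lambda G\in K)^{1/\kappa}. \tag{3}$$

The set $K$ need not be symmetric or bounded. Convexity cannot be dropped, since the laws of $X$, $\lambda G$ and $\Lambda G$ may be mutually singular.

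A drift of bounded energy can be added. We assume:

**(H3)** $b$ is a predictable $U$-valued process with $\int_0^T|b_t|^2dt\le\beta$ almost surely.

Put
$$X^b(z)=X(z)+\int_0^T\langle\sigma_t^*\varphi_z(t),b_t\rangle\,dt.$$

**Theorem 2.** *Under (H1)–(H3), every closed convex set $K\subset C(D)$ satisfies*
$$e^{-\beta}\,\mathbb P(\Lambda G\in K)^{2\kappa}\le \mathbb P(X^b\in K)\le e^{\beta/2}\,\mathbb P(\lambda G\in K)^{1/(2\kappa)}.$$

We now specialize to the heat equation on $\mathbb T=\mathbb R/\mathbb Z$. Let $p$ be the heat kernel of $\frac12\partial_x^2$, and let $W$ be an $\mathbb R^d$-valued white noise. Let $u$ be the continuous version of
$$u(t,x)=\int_0^t\!\!\int_{\mathbb T}p_{t-s}(x-y)\big[g(s,y)\,dy\,ds+\sigma(s,y)\,W(ds,dy)\big], \tag{4}$$
where the coefficients satisfy:

**(H4)** $g$ and $\sigma$ are predictable fields with values in $\mathbb R^d$ and $\mathbb R^{d\times d}$, with $|g|\le B$ and $\lambda|\xi|\le|\sigma^{\top}\xi|\le\Lambda|\xi|$ for all $\xi\in\mathbb R^d$.

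Every mild solution of (2) with bounded Borel coefficients and uniformly elliptic $\sigma$ has this form. Uniqueness of solutions plays no role. For $0<\alpha<1/2$ define
$$[u]^{\rm sp}_\alpha=\sup_{t,\,x\ne y}\frac{|u(t,x)-u(t,y)|}{|x-y|^\alpha},\qquad [u]^{\rm ti}_\alpha=\sup_{x,\,s\ne t}\frac{|u(t,x)-u(s,x)|}{|t-s|^{\alpha/2}},$$
with times in $[0,T]$. We let $\mathcal N_\alpha$ denote either of these seminorms or their sum, and $\mathcal N_0$ the uniform norm on $[0,T]\times\mathbb T$.

**Theorem 3.** *Assume (H4) and let $0\le\alpha<1/2$. There are $C,\varepsilon_0>0$, depending only on $\alpha,T,d,\lambda,\Lambda,B$, such that for $0<\varepsilon\le\varepsilon_0$,*
$$C^{-1}\varepsilon^{-6/(1-2\alpha)}\le-\log\mathbb P\big(\mathcal N_\alpha(u)\le\varepsilon\big)\le C\varepsilon^{-6/(1-2\alpha)}.$$

Finally, let $W$ be a white noise on $[0,1]^N$, with the first coordinate regarded as time. Write $\Phi_N(\varepsilon)=-\log\mathbb P(\|G\|_\infty\le\varepsilon)$, where $G$ is the $N$-parameter Brownian sheet.

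**Theorem 4.** *Let $\sigma$ be a predictable real field with $\lambda\le|\sigma|\le\Lambda$, and let $X(t)=\int_{[0,t]}\sigma\,dW$ for $t\in[0,1]^N$. For every $\varepsilon>0$,*
$$\kappa^{-1}\Phi_N(\varepsilon/\lambda)\le-\log\mathbb P(\|X\|_\infty\le\varepsilon)\le\kappa\,\Phi_N(\varepsilon/\Lambda).$$
*For $N=2$, the middle term is of exact order $\varepsilon^{-2}\log^3(1/\varepsilon)$ as $\varepsilon\to0$.*

Predictability is required in the first coordinate only. For $N\ge3$, any estimate for the Brownian sheet transfers to $X$, for example the bound $\Phi_N(\varepsilon)\le C\varepsilon^{-2}\log^{2N-1}(1/\varepsilon)$ of [7].

## 3. Support, persistence and exit times

### Support of the solution

Let $h\in C^{1,2}([0,T]\times\mathbb T;\mathbb R^d)$ with $h(0,\cdot)=0$. The field $u-h$ has the form (4), with $g$ replaced by $g-\partial_th+\frac12\partial_x^2h$. Theorem 3 therefore holds for $u-h$, with constants that also depend on $h$. By density, under (H4) alone, the support of the law of $u$ in the uniform norm consists of all continuous functions vanishing at time zero.

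### Volterra processes

Write a fractional Brownian motion as $B^H_t=\int_0^tK_H(t,s)\,dW_s$. For a predictable $\sigma$ with $\lambda\le|\sigma|\le\Lambda$, let $X_t=\int_0^tK_H(t,s)\sigma_s\,dW_s$.

The Gaussian small ball rate in the uniform norm on $[0,1]$ is $\varepsilon^{-1/H}$ [17]. By (3), $X$ has the same rate.

One-sided constraints are also convex. Molchan [16] proved that $\mathbb P(\sup_{[0,T]}B^H\le1)=T^{-(1-H)+o(1)}$ as $T\to\infty$. Self-similarity and (3) then give
$$T^{-\kappa(1-H)+o(1)}\le\mathbb P\Big(\sup_{[0,T]}X\le1\Big)\le T^{-(1-H)/\kappa+o(1)}.$$

### Exit from a convex domain

Let $O\subset\mathbb R^n$ be bounded, open and convex, and let $\mu$ be the first Dirichlet eigenvalue of $-\frac12\Delta$ in $O$. Let $x\in O$ and $Y_t=x+\int_0^t\sigma_s\,dW_s$, with (H1). As $T\to\infty$, (3) yields
$$\frac{\lambda^4}{\Lambda^2}\,\mu-o(1)\le-\frac1T\log\mathbb P\big(Y_t\in\overline O\text{ for all }t\le T\big)\le\frac{\Lambda^4}{\lambda^2}\,\mu+o(1).$$
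The factors multiplying $\mu$ depend neither on $n$ nor on $O$.

**Remark.** For a noise that is coloured in space, pointwise bounds on $\sigma$ do not imply (H1), since multiplication by a rough function need not be bounded on the reproducing kernel space. We make no claim about that case.

## 4. A deterministic differential inequality

Let $\mathcal V$ be the class of smooth convex functions $V:\mathbb R^n\to[0,\infty)$ whose derivatives of every positive order are bounded. Let $Q$ be a step function on $[0,T]$ with values in the positive semidefinite $n\times n$ matrices. Let $\Gamma$ be a continuous centred Gaussian process with independent increments and $\operatorname{Cov}(\Gamma_t)=\int_0^tQ(s)\,ds$. For $V\in\mathcal V$ and $c>0$, set
$$w_c(t,x)=\mathbb E\exp\{-V(x+c(\Gamma_T-\Gamma_t))\},\qquad v_c=-\log w_c.$$

**Lemma 5.** *The function $v_c$ is continuous, nonnegative and convex in $x$. It satisfies $v_c(T,\cdot)=V$ and $|\nabla v_c|\le\|\nabla V\|_\infty$. On each interval where $Q$ is constant, it is of class $C^{1,2}$ up to the endpoints, and*
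$$\partial_tv_c+\frac{c^2}2\Big[\operatorname{tr}(Q\nabla^2v_c)-\langle Q\nabla v_c,\nabla v_c\rangle\Big]=0. \tag{5}$$

*Proof.* The function $f=e^{-V}$ takes values in $(0,1]$, has bounded derivatives of all orders, and satisfies $|\nabla f|\le\|\nabla V\|_\infty f$. Differentiation under the expectation gives the same properties for $w_c(t,\cdot)$, with derivatives jointly continuous in $(t,x)$.

Itô's formula for the process $\Gamma_T-\Gamma_t$, run backwards in $t$, gives
$$w_c(t,x)=f(x)+\frac{c^2}2\int_t^T\operatorname{tr}\big(Q(s)\nabla^2w_c(s,x)\big)\,ds .$$
This proves the regularity in $t$. Substituting $w_c=e^{-v_c}$ gives (5).

Finally, let $S=\int_t^TQ(s)\,ds$. Up to a constant factor, $w_c(t,x)$ is the integral over $y\in\mathbb R^n$ of
$$\exp\{-V(x+cS^{1/2}y)-|y|^2/2\},$$
which is log-concave in $(x,y)$. Marginals of log-concave functions are log-concave [18], so $v_c(t,\cdot)$ is convex. ∎

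**Proposition 6.** *Let $t$ be a point of continuity of $Q$, and let $A$ be a symmetric matrix with $\lambda^2Q(t)\le A\le\Lambda^2Q(t)$. Put $L_A=\partial_t+\frac12\operatorname{tr}(A\nabla^2)$. Then, for every $x$,*
$$L_A\big(w_\lambda^{1/\kappa}\big)(t,x)\le0\le L_A\big(w_\Lambda^{\kappa}\big)(t,x).$$

*Proof.* Let $\theta>0$ and $v=v_c$. Using (5) to eliminate $\partial_tv$, we find
$$L_Ae^{-\theta v}=-\frac\theta2e^{-\theta v}\Big[\operatorname{tr}\big((A-c^2Q)\nabla^2v\big)+\big\langle(c^2Q-\theta A)\nabla v,\nabla v\big\rangle\Big]. \tag{6}$$
By Lemma 5, $\nabla^2v\ge0$.

For $c=\lambda$ and $\theta=1/\kappa$, both $A-c^2Q$ and $c^2Q-\theta A$ are positive semidefinite. The bracket in (6) is then nonnegative.

For $c=\Lambda$ and $\theta=\kappa$, both matrices are negative semidefinite. The bracket is then nonpositive. ∎

## 5. Proofs of the main results

### 5.1. The comparison inequalities

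*Proof of Theorem 1.* For $\varphi_1,\dots,\varphi_n\in\mathcal H$, put $\xi=(M(\varphi_i))_{i\le n}$ and $\eta=(W(\varphi_i))_{i\le n}$. We first show that, for all $V\in\mathcal V$,
$$\mathbb Ee^{-V(\xi)/\kappa}\le\big(\mathbb Ee^{-V(\lambda\eta)}\big)^{1/\kappa},\qquad \mathbb Ee^{-\kappa V(\xi)}\ge\big(\mathbb Ee^{-V(\Lambda\eta)}\big)^{\kappa}. \tag{7}$$
All four expectations are continuous in $(\varphi_i)\in\mathcal H^n$. We may therefore assume that the $\varphi_i$ are step functions of time.

Define
$$\xi^i_t=\int_0^t\langle\sigma_s^*\varphi_i(s),dW_s\rangle,\qquad Q^{ij}(t)=\langle\varphi_i(t),\varphi_j(t)\rangle,\qquad A^{ij}_t=\langle\sigma_t^*\varphi_i(t),\sigma_t^*\varphi_j(t)\rangle.$$
The martingale $(\xi_t)$ has bracket $\int_0^tA_s\,ds$, and $\eta$ has the law of $\Gamma_T$. Applying (H1) to linear combinations of the $\varphi_i(t)$ gives $\lambda^2Q(t)\le A_t\le\Lambda^2Q(t)$.

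Itô's formula, on each interval where $Q$ is constant, gives
$$e^{-\theta V(\xi)}=w_c(0,0)^\theta+\int_0^TL_{A_t}(w_c^\theta)(t,\xi_t)\,dt-\theta\int_0^Tw_c^\theta(t,\xi_t)\,\langle\nabla v_c(t,\xi_t),d\xi_t\rangle .$$
The last integral has mean zero, because $w_c$, $\nabla v_c$ and $A$ are bounded. Take expectations and apply Proposition 6, first with $(c,\theta)=(\lambda,1/\kappa)$ and then with $(c,\theta)=(\Lambda,\kappa)$. This proves (7).

Next, fix a smooth convex function $\psi$ on $\mathbb R$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and has compactly supported second derivative. Given real numbers $r_i$, apply (7) to
$$V(x)=m\sum_{i\le n}\psi(x_i-r_i).$$
As $m\to\infty$, every positive power of $e^{-V}$ decreases to the indicator of $\Pi=\{x:x_i\le r_i,\ i\le n\}$. Hence
$$\mathbb P(\Lambda\eta\in\Pi)^\kappa\le\mathbb P(\xi\in\Pi)\le\mathbb P(\lambda\eta\in\Pi)^{1/\kappa}. \tag{8}$$

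Finally, let $K\subset C(D)$ be closed and convex. Since $C(D)$ is separable, the Hahn–Banach and Lindelöf theorems give
$$K=\bigcap_{i\ge1}\{f:\ell_i(f)\le r_i\}$$
for some finite signed measures $\ell_i$ on $D$ and some $r_i\in\mathbb R$. Put $\varphi_i=\int_D\varphi_z\,\ell_i(dz)\in\mathcal H$.

Approximate this integral by Riemann sums over partitions of $D$ whose mesh tends to zero. By (H2), the sums converge in $\mathcal H$, and the corresponding sums for $X$ and $G$ converge almost surely. Thus $\ell_i(X)=M(\varphi_i)$ and $\ell_i(G)=W(\varphi_i)$ almost surely. Applying (8) to $\varphi_1,\dots,\varphi_n$ and letting $n\to\infty$ proves (3). ∎

*Proof of Theorem 2.* Define a probability measure $\mathbb Q$ by
$$\frac{d\mathbb Q}{d\mathbb P}=\exp\Big\{-\int_0^T\langle b_t,dW_t\rangle-\frac12\int_0^T|b_t|^2dt\Big\}.$$
By Girsanov's theorem, $\widetilde W=W+\int_0^\cdot b_t\,dt$ is a cylindrical Wiener process under $\mathbb Q$, and
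$$X^b(z)=\int_0^T\langle\sigma_t^*\varphi_z(t),d\widetilde W_t\rangle.$$
The added drift terms are continuous in $z$ by (H2) and (H3). So Theorem 1 applies under $\mathbb Q$, and (3) holds with $\mathbb Q(X^b\in K)$ in the middle.

Assumption (H3) gives $\mathbb E_{\mathbb P}(d\mathbb Q/d\mathbb P)^2\le e^\beta$ and $\mathbb E_{\mathbb Q}(d\mathbb P/d\mathbb Q)^2\le e^\beta$. By the Cauchy–Schwarz inequality, every event $E$ satisfies
$$e^{-\beta}\mathbb Q(E)^2\le\mathbb P(E)\le e^{\beta/2}\mathbb Q(E)^{1/2}.$$
Take $E=\{X^b\in K\}$. ∎

### 5.2. Small ball estimates

*Proof of Theorem 3.* Take $U=L^2(\mathbb T;\mathbb R^d)$, and let $\sigma_t$ be multiplication by $\sigma(t,\cdot)$. Then (H1) holds. Let $D=[0,T]\times\mathbb T\times\{1,\dots,d\}$ and
$$\varphi_{(t,x,i)}(s,y)=\mathbf 1_{\{s<t\}}\,p_{t-s}(x-y)\,e_i.$$
The standard heat kernel estimate [21] reads
$$\|\varphi_{(t,x,i)}-\varphi_{(s,y,i)}\|^2_{\mathcal H}\le C\big(|t-s|^{1/2}+|x-y|\big). \tag{9}$$
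Together with the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion, it gives (H2). With $b=\sigma^{-1}g$, assumption (H3) holds for $\beta=TB^2/\lambda^2$, and $u=X^b$.

The set $\{\mathcal N_\alpha\le\varepsilon\}$ is closed and convex in $C(D)$. The components of $G$ are independent copies of the scalar field $Z$ given by (4) with $d=1$, $g=0$ and $\sigma=1$. Therefore
$$\mathbb P(\mathcal N_\alpha(Z)\le\varepsilon/d)^d\le\mathbb P(\mathcal N_\alpha(G)\le\varepsilon)\le\mathbb P(\mathcal N_\alpha(Z)\le\varepsilon).$$
The result follows from Theorem 2 and Lemma 7 in the Appendix. ∎

*Proof of Theorem 4.* Take $U=L^2([0,1]^{N-1})$, $D=[0,1]^N$ and $\varphi_t=\mathbf 1_{[0,t]}$. Since $\|\varphi_t-\varphi_s\|^2_{\mathcal H}\le C|t-s|$, assumption (H2) follows as above. Apply Theorem 1 to the ball of radius $\varepsilon$ in $C(D)$. The last assertion follows from Talagrand's theorem [20] that $\Phi_2(\varepsilon)\asymp\varepsilon^{-2}\log^3(1/\varepsilon)$. ∎

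## 6. A remark on the optimality of the exponents

Both sides of (3) are attained asymptotically, on the logarithmic scale, by centred Euclidean balls in high dimension. The example is the familiar radial one for Pucci's operators; compare [1].

Let $U=\mathbb R^n$ and $T=1$, and let $(a,b)$ be either $(\Lambda,\lambda)$ or $(\lambda,\Lambda)$. Let $P(x)$ be the orthogonal projection onto $\mathbb Rx$, with $P(0)=P(e_1)$. By Krylov's existence theorem for bounded measurable elliptic coefficients [14, Section 2.6], the equation
$$dY_t=\big[aP(Y_t)+b(I-P(Y_t))\big]dW_t,\qquad Y_0=0,$$
has a weak solution. Its integrand satisfies (H1).

By Itô's formula, $|Y|^2/a^2$ is a squared Bessel process of dimension $\delta_n=1+(n-1)b^2/a^2$. Hence $|Y_1|^2/a^2$ has the law $\chi^2_{\delta_n}$. Put $I(\rho)=\frac12(\rho^2-1)-\log\rho$. For $0<r<b$, the large deviation estimate for chi-square laws gives
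$$-\frac1n\log\mathbb P(|Y_1|\le r\sqrt n)\to\frac{b^2}{a^2}\,I(r/b),\qquad -\frac1n\log\mathbb P(|bW_1|\le r\sqrt n)\to I(r/b).$$
The ratio of the two limits is $1/\kappa$ when $b=\lambda$, and $\kappa$ when $b=\Lambda$. These are the exponents in (3).

Since $I(r/b)\sim\log(1/r)$ as $r\to0$ for every fixed $b$, the exponents cannot be improved by changing the dilation factors $\lambda$ and $\Lambda$ in (3).

## Appendix: Gaussian estimates for the heat equation

Estimates of the following kind appear in [3, 10]. We give a short proof of the form used above. Constants depend only on $\alpha$ and $T$.

**Lemma 7.** *For $0\le\alpha<1/2$ and small $\varepsilon$,*
$$-\log\mathbb P(\mathcal N_\alpha(Z)\le\varepsilon)\asymp\varepsilon^{-6/(1-2\alpha)}.$$

*Proof.* We begin with the upper bound on the probability. Let $m$ be an even integer, and put $t_i=iT/m^2$ and $x_l=l/m$. Given $\mathcal F_{t_{i-1}}$, the vector $(Z(t_i,x_l))_{0\le l<m}$ is Gaussian. Its covariance form at $\zeta\in\mathbb R^m$ is
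$$\sum_{k\in\mathbb Z}q_k\Big|\sum_l\zeta_le^{2\pi\mathrm ikl/m}\Big|^2,\qquad q_k=\int_0^{T/m^2}e^{-4\pi^2k^2s}ds.$$
For $0\le k<m$ we have $q_k\ge c/m^2$. Keeping only these terms and using Parseval's identity, we see that the form is at least $c|\zeta|^2/m$.

On the event $\{\mathcal N_\alpha(Z)\le\varepsilon\}$, one of the following families of $m/2$ variables is bounded by $C\varepsilon m^{-\alpha}$, according to the choice of $\mathcal N_\alpha$:

- the values $Z(t_i,x_{2l})$;
- the spatial increments $Z(t_i,x_{2l+1})-Z(t_i,x_{2l})$;
- the temporal increments $Z(t_i,x_{2l})-Z(t_{i-1},x_{2l})$.

Each family has conditional covariance at least $(c/m)I$. Bounding its Gaussian density by its maximum, we find that the conditional probability of this constraint is at most $(C_1\varepsilon m^{1/2-\alpha})^{m/2}$.

Choose the largest even $m$ with $C_1\varepsilon m^{1/2-\alpha}\le e^{-1}$. Conditioning successively over $1\le i\le m^2$ gives
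$$\mathbb P(\mathcal N_\alpha(Z)\le\varepsilon)\le e^{-m^3/2},\qquad m\asymp\varepsilon^{-2/(1-2\alpha)}.$$

For the lower bound, consider for $j\ge0$ the grid with time step $T4^{-j}$ and space step $2^{-j}$. It has at most $C8^j$ edges. By (9), the increment of $Z$ along each edge has standard deviation at most $C2^{-j/2}$. Put $\gamma=(1-2\alpha)/4$, fix an integer $J\ge0$, and set
$$a_j=2^{-2\gamma J}\,2^{-j\alpha}\,2^{-\gamma|j-J|}.$$
Then $2^{j/2}a_j$ equals $2^{\gamma(j-J)}$ for $j\ge J$ and $2^{-3\gamma(J-j)}$ for $j<J$.

Let $E$ be the event that, for every $j$, all increments along edges of level $j$ have modulus at most $a_j$. Šidák's inequality [19] bounds $\mathbb P(E)$ from below by the product of the individual probabilities. Hence
$$-\log\mathbb P(E)\le C\sum_{j<J}8^j(1+J-j)+C\sum_{j\ge J}8^j\exp\{-c4^{\gamma(j-J)}\}\le C8^J.$$

Take two points $(t,x)$ and $(s,y)$, and put $\rho=|t-s|^{1/2}+|x-y|>0$. Choose $k\ge0$ with $2^{-k}\asymp\rho$. Round both points down to each grid of level $j\ge k$. The two roundings at level $k$ are joined by a bounded number of edges of that level. Successive roundings of one point are joined by at most four edges of the finer grid. By continuity of $Z$, on $E$,
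$$|Z(t,x)-Z(s,y)|\le C\sum_{j\ge k}a_j\le C2^{-2\gamma J}\rho^\alpha.$$
Since $Z(0,\cdot)=0$, it follows that $\mathcal N_\alpha(Z)\le C_22^{-2\gamma J}$ on $E$, including when $\alpha=0$.

The smallest $J$ with $C_22^{-2\gamma J}\le\varepsilon$ satisfies $8^J\le C\varepsilon^{-6/(1-2\alpha)}$. This completes the proof. ∎
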